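\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Genuine twist 3 of the target in exclusive meson production,
and a transverse amplitude free of end-point singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We calculate at order $\alpha_s$ all contributions of twist-3 generalized parton distributions to the production of a light vector or flavor-nonsinglet meson by a transverse virtual photon or $W$ boson. Quark--gluon and three-gluon correlators are included. The result contains a chiral-odd part of the $\gamma^*_T\to\rho_T$ amplitude, of the same order as the known twist-3 meson terms. The end-point divergences belong to one helicity configuration of the struck parton and cannot be removed by the equations of motion. A left-handed current can forbid this configuration. We show that the complete twist-3 Born amplitude of $W^-p\to K^0\Lambda$ with helicity $+1$ is finite, under continuity assumptions of the kind needed in Compton scattering.
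\end{abstract}
\vspace{0.5cm}

The exclusive production of a light meson, $N(p_1)+\gamma^*(q)\to M(p)+N'(p_2)$, factorizes at large $Q^2=-q^2$ if the photon is longitudinal \cite{CFS}. The amplitude is then a convolution of a hard kernel with generalized parton distributions (GPDs) and a meson distribution amplitude (DA). For a transverse photon the same expansion leads to integrals that diverge at their end points \cite{MP}.

Transverse amplitudes are suppressed by $1/Q$, but they are large at the measured virtualities (see the data quoted in \cite{DKPS}). At this order either the meson or the target enters at twist 3. The meson side has been studied in detail. Ref.~\cite{MP} treated $\rho_T$ production in the Wandzura--Wilczek (WW) approximation, and Anikin and Teryaev added the genuine twist-3 terms \cite{AT1,AT2}. Three-particle DAs have since been included at high energy \cite{HE} and in pion production \cite{KPK,DKPS}.

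Less is known about the target side. Ivanov and Kirschner obtained the $\gamma^*_T\to\rho_L$ amplitude at high energy \cite{IK}. The closest work to ours is that of Bhattacharya, Zheng and Zhou \cite{BZZ}. They expanded the two-quark kernel of $\pi^0$ production in transverse momenta and found end-point singularities. Gluon transverse-momentum effects were studied in \cite{BG,KM}, and two-particle meson corrections to weak production in \cite{KSS}. To our knowledge, neither the full set of three-parton terms of the target at finite skewness nor the contribution of its chiral-odd twist-3 GPDs has been calculated.

These terms are of the same order as those already known, so they are needed to decide whether genuine twist 3 can cure the divergences, a question raised in \cite{AT1}. Here we calculate all of them. We use the background-field method \cite{BB} with two-component light-front spinors \cite{KS}, which gives the two- and three-parton terms from a single expression. We consider mesons that do not couple to two gluons, namely all vector mesons and all flavor-nonsinglet mesons. Quark masses are neglected.

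We begin with the kinematics. For any vector we write $a^\pm=a^0\pm a^3$, $a=a^1+ia^2$ and $\tilde a=a^1-ia^2$. A bar on a momentum fraction means $\bar y=1-y$. In the Breit frame $q^+=-q^-=Q$ and $q_\perp=0$. The meson has $p^+=Q$ and a small transverse momentum $\kappa=p^1+ip^2$, and the target moves along $-z$. We set $Q=1$ and count hadron masses and transverse momenta as $\lambda\ll1$. The amplitude is ${\cal M}=\epsilon_\mu\av{MN'|J^\mu(0)|N}$. For helicity $+1$ the only nonzero component of the polarization vector is $\tilde\epsilon=\sqrt2$. For helicity $0$, after subtracting $q^\mu$, it is $\epsilon^-=2$.

Let $\pi^\mu=i\partial^\mu+A^\mu$, with the coupling $g$ absorbed in $A^\mu$. A right-handed quark has the Lagrangian
\begin{equation}\label{K}
\psi_R^\dagger K\psi_R,\qquad
K=\begin{pmatrix}\pi^-&-\tilde\pi\\-\pi&\pi^+\end{pmatrix},\qquad
\psi_R=\begin{pmatrix}\chi_R\\ \eta_R\end{pmatrix}.
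\end{equation}
For a left-handed quark we put $\psi_L=(\eta_L,-\chi_L)^T$. Its Lagrangian follows from the mirror map, which exchanges $R\leftrightarrow L$ and $a\leftrightarrow\tilde a$ for all vectors.

Next we parameterize the matrix elements. The target fields are taken in the gauge $A^-=0$. They scale as $\eta,A_\perp\sim\lambda$ and $\chi,A^+\sim\lambda^2$, so twist 3 means order $\lambda^3$. Each field is expanded in incoming waves with minus momentum $u_i$ and transverse momentum $l_i$, where $\sum u_i=1$ and $\sum l_i=\kappa$. The labels $1,2,3$ refer to the quark, antiquark and gluon. With all points on the $x^+$ axis,
\begin{align}
\av{N'|X^\dagger(z)Y(0)|N}&=\int du\,e^{-i\bar uz^+/2}\av{X^\dagger Y},\nonumber\\
\av{N'|\eta^\dagger(z_2)A(z_3)\eta(0)|N}&=\int[du]\,e^{-i(u_2z_2^++u_3z_3^+)/2}\av{\eta^\dagger A\eta},
\end{align}
where $[du]=du_2\,du_3$. Gluon correlators are defined in the same way. For two partons $u_1=u=(\xi+x)/2\xi$ and $u_2=\bar u$ in terms of the usual GPD variables.

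The outgoing partons are plane waves if $A_\perp$ vanishes at $x^+\to+\infty$. Then $A(u)=f(u)/(u-i0)$, where $f=[\pi^-,\pi]$ is a component of the field strength. This substitution, together with light-like Wilson lines, makes the final formulas gauge invariant. The hard propagators give the same prescription, so every factor $u$, $\bar u$, $u_i$ or $\bar u_i$ in a denominator below carries $-i0$.

The twist-2 GPDs are the correlators of $\eta^\dagger_{R,L}\eta_{R,L}=\frac14\bar\psi\gamma^-(1\pm\gamma_5)\psi$. The twist-3 GPDs that will appear belong to
\begin{gather}
\chi_R^\dagger\eta_R=\tfrac14\bar\psi(\gamma^1+i\gamma^2)(1+\gamma_5)\psi,\qquad
\eta_L^\dagger\chi_L=\tfrac14\bar\psi(\gamma^1+i\gamma^2)(1-\gamma_5)\psi,\nonumber\\
\chi_L^\dagger\eta_R-\eta_L^\dagger\chi_R=-\tfrac12\bar\psi(1+\gamma_5)\psi .
\end{gather}
The equations of motion $\pi^-\chi_R=\tilde\pi\eta_R$ and $\pi^-\chi_L=\pi\eta_L$ give
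\begin{align}
u\av{\eta^\dagger\chi_L}&=\av{\eta^\dagger\pi\eta_L},\label{eom1}\\
\bar u\av{\chi_R^\dagger\eta}&=\av{l_2\,\eta_R^\dagger\eta}-\int[du]\,\delta(u-u_1)\av{\eta_R^\dagger A\eta},\label{eom2}
\end{align}
and their mirror images.

On the meson side we denote the $\chi$ components of the outgoing quark and antiquark by $w^\dagger$ and $v$. Their twist-2 matrix element is
\begin{equation}
\av{M|w_h^\dagger(z)v_{h'}(0)|0}=\int_0^1dy\,e^{iyp\cdot z}\,\Phi_{hh'}(y).
\end{equation}
A longitudinal vector meson has $\Phi_{RR}=\Phi_{LL}=f_V\phi_\parallel/4$, and a pseudoscalar has $\Phi_{RR}=-\Phi_{LL}$. A vector meson of helicity $+1$ has $\Phi_{RL}=f_V^\perp\phi_\perp/(2\sqrt2)$, up to a phase.

We now compute the quark contribution. Let the boson be absorbed on the line that ends in the outgoing quark. A hard gluon $a^\mu$ joins this struck line to the spectator line, which ends in the antiquark. The tree amplitude in an on-shell background does not depend on the gauge chosen for $a^\mu$, and we take $a^+=0$. With $b=\frac12\pi^+a^--\pi^ia^i$, the linearized Yang--Mills equations are
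\begin{equation}
\pi^+b=-2j^+,\qquad \pi_\mu\pi^\mu a^i=j^i+\pi^ib ,
\end{equation}
up to field-strength terms of relative order $\lambda^2$. A right-handed spectator supplies the currents $j^+=g^2T^c(\chi^\dagger T^cv)$, $\tilde j=2g^2T^c(\eta^\dagger T^cv)$ and $j=0$. Since $\pi^+=-\bar y$ and $\pi_\mu\pi^\mu=-\bar yu_2$ on the gluon, the solution is
\begin{gather}
\tilde a=-\frac{2g^2}{\bar yu_2}T^c(\eta^\dagger T^cv),\qquad a=0,\nonumber\\
a^-=-\frac{4g^2}{\bar y^2}T^c(\chi^\dagger T^cv)-\frac1{\bar y}\bigl([\pi,\tilde a]+[\tilde\pi,a]\bigr).\label{gluon}
\end{gather}
For a left-handed spectator, $a$ and $\tilde a$ are exchanged in the first line.

Take the struck line to be right-handed. Its amplitude is
\[
-\psi^\dagger_{\rm out}\bigl(V_aK^{-1}V_\epsilon+V_\epsilon K^{-1}V_a\bigr)\psi ,
\]
where $V_a$ and $V_\epsilon$ are the changes in $K$ when $a^\mu$ and $\epsilon^\mu$ are added to $\pi^\mu$. To first order in $\pi_\perp$,
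\begin{equation}
\psi^\dagger_{\rm out}=w^\dagger\Bigl(1,\ \frac{\tilde\pi}{y}\Bigr),\qquad
K^{-1}=\begin{pmatrix}\frac1{\pi^-}&\frac1{\pi^-}\tilde\pi\frac1{\pi^+}\\[3pt]
\frac1{\pi^+}\pi\frac1{\pi^-}&\frac1{\pi^+}\end{pmatrix}.
\end{equation}
The hard quark has $\pi^+=1$ in the first graph and $\pi^+=-\bar y$ in the second. For a transverse boson, matrix multiplication gives
\begin{equation}\label{master}
{\cal M}=w^\dagger\Bigl\{-a^-\zeta+\tilde a(\pi\zeta-\epsilon\chi)+\frac1y\tilde\pi a\zeta
+\frac{\tilde\epsilon}{\bar y}a\chi
+\Bigl(\frac{\tilde\epsilon\pi}{\bar y}-\frac{\epsilon\tilde\pi}{y}\Bigr)\frac1{\pi^-}\tilde a\eta\Bigr\},
\end{equation}
where $\zeta=\tilde\epsilon\,\eta/\bar u_1$. Every term is already of order $\lambda^3$. The $O(\lambda^2)$ corrections to the propagators and external waves therefore do not contribute.

Projection onto the meson gives the factor $-\Phi/N_c$, the sign coming from Fermi statistics. The derivatives are evaluated by two rules, in which $C_G=C_F-N_c/2=-1/(2N_c)$:
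\begin{itemize}
\item a factor $\pi$ next to $w^\dagger$ becomes $C_F\,y\kappa+C_GA$;
\item a factor $\pi$ between the hard gluon and $\zeta$ becomes $C_F(l_1+A)$.
\end{itemize}
The same rules hold for $\tilde\pi$. In the last term of (\ref{master}), $\pi^-=1$ for two partons and $\pi^-=\bar u_3$ for three.

For $\epsilon=0$ and a right-handed spectator, the braces in (\ref{master}) become
\[
\frac{4g^2}{\bar y^2}T^c(\chi^\dagger T^cv)\zeta+\frac1{\bar y}\pi\tilde a\zeta-\frac y{\bar y}\tilde a\pi\zeta
+\frac{\tilde\epsilon}{\bar y}\pi\frac1{\pi^-}\tilde a\eta .
\]
The integrand is then $-2g^2\tilde\epsilon\,\Phi/(N_c\bar y^2)$ times
\begin{equation}\label{RR}
\frac{2C_F}{\bar u}\av{\chi^\dagger\eta}
+C_Fy\Bigl\langle\Bigl(\frac{l_1-\kappa}{\bar u^2}-\frac\kappa{\bar u}\Bigr)\eta^\dagger\eta\Bigr\rangle
+\Bigl(\frac{yC_F-C_G}{u_2\bar u_1}-\frac{C_G}{u_2\bar u_3}\Bigr)\av{\eta^\dagger A\eta}.
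\end{equation}
For $\epsilon=0$ and a left-handed spectator, the braces become
\[
\frac{4g^2}{\bar y^2}T^c(\chi^\dagger T^cv)\zeta+\frac1{y\bar y}\tilde\pi a\zeta-\frac1{\bar y}a\tilde\pi\zeta
+\frac{\tilde\epsilon}{\bar y}a\chi ,
\]
and the same factor multiplies
\begin{equation}\label{RL}
\frac{C_F}{\bar u}\av{2\chi^\dagger\eta-\eta^\dagger\chi}
+\frac{C_F}{\bar u^2}\av{(\tilde l_1-\tilde\kappa)\eta^\dagger\eta}
+\frac{C_F-C_G/y}{u_2\bar u_1}\av{\eta^\dagger\tilde A\eta}.
\end{equation}
In (\ref{RR}) and (\ref{RL}) we use $l_1-\kappa=-l_2$ and eliminate $l_2$ with (\ref{eom2}).

For $\tilde\epsilon=0$, only $-\epsilon\tilde a\chi-(\epsilon/y)\tilde\pi(\pi^-)^{-1}\tilde a\eta$ survives in (\ref{master}), and it vanishes if the spectator is left-handed. The mirror image of this case describes a left-handed struck quark and a boson of helicity $+1$.

Collecting the three cases, we obtain for a photon and a meson of flavor $q\bar q'$
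\begin{equation}\label{Mq}
{\cal M}^{(q)}_+=-\frac{2\sqrt2\,g^2}{N_c}\Bigl[e_q({\cal R}+{\cal L}+{\cal T})-e_{q'}({\cal R}+{\cal L}+{\cal T})^c\Bigr],
\end{equation}
where
\begin{align}
{\cal R}=\int_0^1\!dy\,\frac{\Phi_{RR}}{\bar y^2}\Bigl\{&C_F\!\int\!\frac{du}{\bar u}
\bigl[(1+\bar y)\av{\chi_R^\dagger\eta_R}-y\kappa\av{\eta_R^\dagger\eta_R}\bigr]\nonumber\\
&+\int\!\frac{[du]}{u_2}\Bigl[\frac{C_Fyu_3}{\bar u_1^2}-\frac{C_G}{\bar u_1}-\frac{C_G}{\bar u_3}\Bigr]\av{\eta_R^\dagger A\eta_R}\Bigr\},\label{R}\\
{\cal L}=\int_0^1\!dy\,\frac{\Phi_{LL}}{\bar y}\Bigl\{&C_F\!\int\!\frac{du}{\bar u}
\bigl[\av{\eta_L^\dagger\chi_L}+\kappa\av{\eta_L^\dagger\eta_L}\bigr]
+\frac{C_G}{y}\!\int\!\frac{[du]}{u_2\bar u_3}\av{\eta_L^\dagger A\eta_L}\Bigr\},\label{L}\\
{\cal T}=\int_0^1\!dy\,\frac{\Phi_{RL}}{\bar y^2}\Bigl\{&C_F\!\int\!\frac{du}{\bar u}
\av{\chi_L^\dagger\eta_R-\eta_L^\dagger\chi_R}\nonumber\\
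&+\int\!\frac{[du]}{u_2}\Bigl[\frac{C_Fu_3}{\bar u_1^2}-\frac{C_G}{y\bar u_1}\Bigr]\av{\eta_L^\dagger\tilde A\eta_R}\Bigr\}.\label{T}
\end{align}
The superscript $c$ marks the graphs with a struck antiquark. They follow from charge conjugation, $\chi_R\leftrightarrow\chi_L^*$, $\eta_R\leftrightarrow\eta_L^*$, $A\to-A^T$. In the kernels one sets $y\leftrightarrow\bar y$, $u\leftrightarrow\bar u$ and $u_1\leftrightarrow u_2$. In the correlators and in $\Phi$ one replaces $X_h^\dagger Y_{h'}$ by $Y^\dagger_{-h'}X_{-h}$ and $A$ by $-A$. Neutral mesons are obtained by summing over flavors with the usual weights.

The terms ${\cal R}$ and ${\cal L}$ produce a meson of helicity zero. The term ${\cal T}$ produces a meson of helicity $+1$, and has to be added to the $\gamma_T^*\to\rho_T$ amplitude of \cite{AT1,AT2}. It scales as $f_\rho^\perp m_N/Q^2$, while the terms found there scale as $f_\rho m_\rho/Q^2$.

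For a longitudinal boson only the second graph survives. It equals $2w^\dagger(\pi^-)^{-1}\tilde a\eta$ and gives the familiar struck-quark term
\begin{equation}\label{M0}
{\cal M}_0^{(q)}=\frac{4g^2C_F}{N_c}\,e_q\sum_h\int_0^1dy\,\frac{\Phi_{hh}}{\bar y}\int\frac{du}{\bar u}\av{\eta_h^\dagger\eta_h}.
\end{equation}

We turn to the gluon contribution, which is present for neutral mesons. A single quark line now moves through the gluon field of the target. For a right-handed line the photon vertex is $-\tilde\epsilon\,w^\dagger(\pi^+)^{-1}\pi v$, where both waves obey $\pi^-v=\tilde\pi(\pi^+)^{-1}\pi v$. Terms with one field vanish under the color trace. At order $\lambda^3$ we must correct each wave once and expand $1/\pi^+$ in $A^+$:
\begin{equation}\label{gl}
{\cal M}=\frac{\tilde\epsilon}{\bar y}\,w^\dagger\Bigl\{\frac1y(\tilde\pi\pi)'\frac1{\pi^-}\pi
-\frac1{\bar y}\pi\frac1{\pi^-}(\tilde\pi\pi)'+\frac1{\bar y}A^+\pi\Bigr\}v .
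\end{equation}
The prime removes the field-independent term. The denominator $\pi^-$ is the total fraction carried by the primed factor, with a minus sign in the first term. The two-field parts of the first and second terms are
\begin{gather*}
-\frac{1}{yu}\bigl[(y\kappa-l)\tilde A+y\tilde\kappa A\bigr](u)\,A(\bar u)+\frac{\bar y}{y}\kappa\tilde AA,\\
-\frac{1}{\bar yu}\bigl[(\tilde l-\bar y\tilde\kappa)A-\bar y\kappa\tilde A\bigr](u)\,A(\bar u)-\frac{y}{\bar y}\kappa\tilde AA .
\end{gather*}
Put $E=[\pi^-,\pi^+]=uA^+$ and $G_0=\int du\,\Tr\av{\tilde A(u)A(\bar u)}$. Define also
\[
W^\pm=\tfrac12\Tr\av{\tilde A(u_1)\,[A(u_2),A(u_3)]_\pm},
\]
with an anticommutator for $W^+$ and a commutator for $W^-$. The trace of the braces in (\ref{gl}) is then
\begin{equation}\label{graw}
\int\!\frac{du}{u}\Tr\Bigl\langle\Bigl[\frac{l\tilde A}{y}+\frac{E-\tilde lA}{\bar y}\Bigr](u)\,A(\bar u)\Bigr\rangle
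+\frac{\bar y-y}{y\bar y}\,\kappa G_0-\frac1{y\bar y}\int\![du]\,\frac{W^++W^-}{\bar u_3}.
\end{equation}

To remove the explicit derivatives, introduce $B=[\tilde\pi,\pi]$ and the color density $\varrho=T^c\sum\eta^\dagger T^c\eta$, summed over flavors and chiralities. The Yang--Mills equation reads $uE=[\pi,\tilde f]+[\tilde\pi,f]-4g^2\varrho$, and the Bianchi identity reads $uB=[\tilde\pi,f]-[\pi,\tilde f]$. Together with the definition of $B$ they give
\begin{equation}
l\tilde A=\frac{E-B}{2}+\frac{2g^2\varrho-[A,\tilde f]}{u},\qquad
E-\tilde lA=E-B-l\tilde A+[\tilde A,A].
\end{equation}
We insert these in (\ref{graw}) and add the left-handed line by charge conjugation. The result is
\begin{equation}\label{Mg}
{\cal M}_+^{(g)}=\frac{\sqrt2\,e_q}{N_c}\int_0^1dy\Bigl\{\Phi_{RR}\frac{X-Z+(\bar y-y)Y}{y\bar y^2}
+\Phi_{LL}\frac{X+Z+(y-\bar y)Y}{y^2\bar y}\Bigr\},
\end{equation}
where
\begin{gather}
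X=\frac12\int\frac{du}{u}\Tr\av{(E-B)(u)\,A(\bar u)},\qquad Z=\int[du]\,\frac{W^+}{\bar u_3},\nonumber\\
Y=\kappa G_0+\int\frac{[du]}{\bar u_3^2}\Bigl[g^2\sum\av{\eta^\dagger A\eta}+(u_1-u_2)W^-\Bigr].
\end{gather}
Neutral vector mesons receive $X$ and $Y$, while the $\pi^0$ receives only the $C$-odd term $Z$. The same wave corrections give the longitudinal amplitude,
\[
{\cal M}_0^{(g)}=-\frac{2e_qG_0}{N_c}\int_0^1dy\,\frac{\Phi_{RR}+\Phi_{LL}}{y\bar y}.
\]

No other graphs contribute at this order. A gluon exchanged with a quark line that starts and ends in the target, and does not absorb the boson, is part of the background. It is accounted for by $\varrho$. If such a line does absorb the boson, the meson must be formed from two gluons, which we have excluded. Operators with four quark fields are of order $\lambda^4$. Equations (\ref{Mq}) and (\ref{Mg}) are therefore the complete target-side twist-3 amplitude.

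The result can be tested in four ways.

(i) For two collinear on-shell partons with total momentum $P$ and opposite helicities, covariance requires ${\cal M}\propto\epsilon\cdot(p+P)$, that is, ${\cal M}_+=-\sqrt2\,\kappa{\cal M}_0$. Here $l_i=u_i\kappa$, so the kernels of both ${\cal R}$ and ${\cal L}$ reduce to $2C_F\kappa/(\bar y\bar u)$, and $X=Y=\kappa G_0$. The relation holds in both sectors.

(ii) Drop the three-parton terms, put $l_{1,2}=\kappa/2\pm k$ and $m_n=\int dy\,\phi_\pi/y^n$, and take a $\pi^0$. Apart from a factor $1/(u\bar u)^2$, the coefficients of $k$ and $\kappa$ are proportional to
\[
x\xi(m_2+m_1),\qquad x^2(m_2+m_1)
\]
for the vector correlator, and to
\[
(\xi^2+x^2)m_2+2x^2m_1,\qquad x\bigl[(\xi^2+x^2)m_2+(4\xi^2-2x^2)m_1\bigr]
\]
for the axial one. These are the four structures in Eqs.~(8)--(13) of \cite{BZZ}.

(iii) Exchanging the roles of meson and target in ${\cal T}$ must give the known kernels for a twist-3 pion DA. With $A=f/u_3$ our three kernels are
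\[
\frac{C_F}{\bar y^2\bar u},\qquad \frac{C_F}{\bar y^2u_2\bar u_1^2},\qquad
-\frac{C_G}{u_2u_3\bar u_1}\Bigl(\frac1{\bar y^2}+\frac1{y\bar y}\Bigr).
\]
They have the form of Eqs.~(4), (5) and (7) of \cite{DKPS}, including the relative sign of the last two.

(iv) For two-gluon exchange at high energy, $E=0$ and $A=l\,\alpha(l)/u$ with a scalar potential $\alpha$. The first term of (\ref{graw}) then contains the angular average of $|l_1|^2l_2$, which vanishes to first order in $\kappa$. What remains for $\rho_L$ is
\[
\frac{{\cal M}_+}{{\cal M}_0}=\frac{\kappa}{2\sqrt2}\,
\frac{\int dy\,\phi_\parallel\,(y-\bar y)^2/(y\bar y)^2}{\int dy\,\phi_\parallel/(y\bar y)} .
\]
For the asymptotic DA this is the ratio of Eqs.~(3.17) and (3.11) of \cite{IK}, with the gluon density taken at a fixed scale.

We can now locate the singularities. A twist-2 DA vanishes linearly at its end points, so ${\cal R}$, ${\cal T}$ and the first term of (\ref{Mg}) diverge logarithmically at $y=1$. The coefficients $D_R$ and $D_T$ of $\int dy\,\Phi/\bar y^2$ are the braces of (\ref{R}) and (\ref{T}) at $y=1$. The gluon coefficient is $D_g=X-Y-Z$. All three contain three-parton terms, so genuine twist 3 of the target is itself singular. In addition, $\av{\chi_R^\dagger\eta_R}$ jumps at $u=1$ already in the WW approximation \cite{DVCS}, and there the $u$ integral in $D_R$ diverges as well.

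No identity following from the equations of motion and Lorentz invariance can remove these coefficients. Such an identity would hold between free on-shell partons. But for a pair with $\kappa=0$ and $l_1=-l_2=l$ the coefficients are
\begin{equation}
D_R=-\frac{C_F\,l}{\bar u^2}\,\eta_R^\dagger\eta_R,\qquad
D_T=-\frac{C_F\,\tilde l}{u\bar u^2}\,\eta_L^\dagger\eta_R,\qquad
D_g=\frac lu\Tr\tilde AA,
\end{equation}
and none of them is zero. The divergence at $y=0$ does not compensate, since ${\cal R}^c$ has the opposite chirality and ${\cal T}^c$ has a different dependence on $u$. In the gluon term the two ends add up to $2(X-Y)$ for a vector meson and to $-2Z$ for a $\pi^0$, and $Z$ is nonzero for three free gluons.

The twist-3 terms of the meson cannot compensate either. They are chiral-odd for meson helicity $0$ and chiral-even for helicity $1$. The target-side terms have the opposite assignment, and the massless equations of motion do not connect the two sectors. A cancellation could thus only be a numerical accident of particular distributions.

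The coefficient $D_R$ offers a further test, which is sensitive to the chiral-even three-parton kernel. Use the vacuum-to-$\rho_T$ matrix elements in place of the target correlators, with $\kappa=0$ and $\varphi(u)=\av{\chi_R^\dagger\eta_R}$. In $D_R$ make the replacement
\[
\int_0^1 du\,\frac{\varphi(u)}{\bar u}\ \to\ \int_0^1du\,\frac{\varphi(u)-\varphi(1)}{\bar u}+\frac32\varphi(1),
\]
as in the quark evolution kernel. One expects the result to be $(2\pi/\alpha_s)\,d\varphi(1)/d\ln\mu^2$, because the same slow antiquark generates both logarithms. We have not proved this relation and use it only as a test. For the asymptotic function $\varphi=3u^2$ it gives zero, as it should. The lowest genuine twist-3 wave of \cite{BBKT} reads in our notation
\[
\varphi=20\zeta_3\,u(10u^2-12u+3),\qquad \av{\eta_R^\dagger f\eta_R}=-360\zeta_3\,u_1u_2u_3^2 .
\]
The two-parton term and the three three-parton terms give
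\[
\zeta_3\Bigl(-\frac{110}{3}C_F-20C_F+30C_G+30C_G\Bigr)=-\frac12\Bigl(3N_c-\frac{C_F}{3}\Bigr)\varphi(1).
\]
This reproduces the known anomalous dimension $3N_c-C_F/3$ of $\zeta_3$ \cite{BBKT}.

All the divergent terms have one feature in common: the struck parton has the helicity that allows it to absorb the boson directly and then carry the whole meson momentum. The connection between end-point divergences and this soft-overlap mechanism is familiar \cite{CFS,BF}. In ${\cal L}$ the direct absorption is forbidden by angular momentum.

We now prove that ${\cal L}$ converges under two assumptions.
\begin{itemize}
\item[(a)] $\Phi(y)=O\bigl((y\bar y)^\delta\bigr)$ for some $\delta>0$.
\item[(b)] The correlators $\av{\eta^\dagger\eta}$ and $\av{\eta^\dagger\pi\eta}$ are H\"older continuous near $u=1$, and $\av{\eta^\dagger f\eta}$ is H\"older continuous in $(u_2,u_3)$.
\end{itemize}
Only good light-cone fields enter (b). Its two-parton part is the condition needed for deeply virtual Compton scattering (DVCS) at twist 2 and 3, and the jumps of the WW approximation are known to be absent from this combination \cite{DVCS}.

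By (a), the $y$ integrals in (\ref{L}) converge. All the correlators have compact support. The two-parton kernel has only a simple pole at $u=1$, where $\av{\eta_L^\dagger\chi_L}$ is H\"older continuous by (\ref{eom1}) and (b). The kernel acting on $F=\av{\eta^\dagger f\eta}$ is
\[
\frac1{u_2-i0}\Bigl(\frac1{u_3-i0}+\frac1{\bar u_3-i0}\Bigr),
\]
a sum of products of simple poles in independent variables. If $F$ has H\"older exponent $\beta$, then
\[
|F(u_2,u_3)-F(u_2,0)-F(0,u_3)+F(0,0)|\le C\min(|u_2|,|u_3|)^\beta\le C|u_2u_3|^{\beta/2},
\]
which is integrable against $1/|u_2u_3|$. The subtracted terms give convergent one-dimensional Cauchy integrals. The point $u_3=1$ is treated in the same way. Hence ${\cal L}$ is finite.

A photon always couples to both chiralities, but a $W$ boson can isolate ${\cal L}$. Consider the Cabibbo-allowed reaction $W^-p\to K^0\Lambda$, which occurs in $e^-p\to\nu_eK^0\Lambda$ and $\bar\nu p\to\ell^+K^0\Lambda$, or its isospin partner $W^+n\to K^+\Lambda$. The struck line is $u_L\to d_L$ and the spectator is $\bar s$. Flavor excludes both a struck antiquark and gluon GPDs, and chirality excludes ${\cal R}$ and ${\cal T}$.

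It remains to examine the meson side. The chiral-even twist-3 operators have $J_z=\pm1$ and cannot create a kaon. The chiral-odd ones require a right-handed spectator field. The sum of the quark spin projections on the $z$ axis then changes from $+1$ to $-1$. To absorb a boson of helicity $+1$, three units must be supplied by transverse derivatives or gluons, whereas twist 3 provides only one. The meson-side terms therefore vanish.

The entire twist-3 Born amplitude for helicity $+1$ is thus $-2\sqrt2\,g^2{\cal L}/N_c$, with the weak coupling omitted, and it is finite. We divide by (\ref{M0}) at fixed baryon helicities and use $C_G/C_F=-1/(N_c^2-1)$:
\begin{equation}\label{ratio}
\frac{{\cal M}_+}{{\cal M}_0}=-\frac1{\sqrt2}\Bigl[\kappa+\frac{{\cal C}_3}{{\cal C}_2}
-\frac{r}{N_c^2-1}\,\frac{{\cal C}_G}{{\cal C}_2}\Bigr],\qquad
r=\frac{\int dy\,\phi_K/(y\bar y)}{\int dy\,\phi_K/\bar y},
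\end{equation}
where
\begin{equation}
{\cal C}_2=\int\frac{du}{\bar u}\av{\eta_L^\dagger\eta_L},\qquad
{\cal C}_3=\int\frac{du}{\bar u}\av{\eta_L^\dagger\chi_L},\qquad
{\cal C}_G=\int\frac{[du]}{u_2\bar u_3}\av{\eta_L^\dagger A\eta_L}.
\end{equation}
The first two are the direct-channel handbag integrals $-\psi^\dagger VK^{-1}V\psi$ of DVCS, for a transverse and a longitudinal incoming photon respectively. Here they are evaluated with the $p\to\Lambda$ transition GPDs. The ratio (\ref{ratio}) is of order $1/Q$ and does not contain an explicit $\alpha_s$. Up to terms of order $1/N_c^2$ it is also independent of the kaon DA. It can in principle be measured through the interference of ${\cal M}_+$ with ${\cal M}_0$, because the two transverse helicities enter the lepton tensor with different weights.

To summarize, Eqs.~(\ref{Mq})--(\ref{T}) and (\ref{Mg}) give all target-side twist-3 terms of hard exclusive production of vector and flavor-nonsinglet mesons at order $\alpha_s$. They supply the chiral-odd part of $\gamma_T^*\to\rho_T$ and the three-parton terms of the amplitudes for mesons of helicity zero. For electroproduction, genuine twist 3 does not remove the end-point divergences, and a soft contribution is still required. With a left-handed current the divergent configuration can be absent, which leads to the finite prediction (\ref{ratio}). Its finiteness has been established at Born level under assumptions (a) and (b); factorization at higher orders in $\alpha_s$ remains to be proved.

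\end{document}
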